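\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of nonlinear instability]{A short proof of nonlinear instability for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Friedlander, Pavlovi\'c and
Shvydkoy that a spectrally unstable steady Navier-Stokes flow is
nonlinearly unstable in $L^p$, $1<p<\infty$. One argument covers
finite and infinite domains in every dimension, and it uses neither
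eigenfunctions nor fractional powers of operators.
\end{abstract}

\section{Introduction}

A steady viscous flow is usually declared unstable once the
linearized equations are found to have spectrum in the right half
plane. To justify this one must show that the nonlinearity cannot
arrest the growth while the perturbation is still small. For bounded
domains Sattinger \cite{Sat} did so in $L^2$, and Yudovich \cite{Yu}
in $L^q$ with $q$ at least the dimension $n$. Friedlander, Pavlovi\'c
and Shvydkoy \cite{FPS} then obtained instability in every $L^p$,
$1<p<\infty$, on the torus, on bounded domains and on $\R^n$. Galdi and
Neustupa \cite{GN} later treated the flow past a rotating body.

There is also a general principle. A fixed point of a map on a Banach
space is unstable if the linear part has spectral radius greater than
one and the remainder is quadratic. This is the Rutman-Daleckii
theorem \cite[Theorem VII.2.3]{DK} in the form given by Henry
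\cite[Theorem 5.1.5]{He}; see also Shatah and Strauss \cite{ShS} and
Strauss and Wang \cite{SW}. As Gallay, Texier and Zumbrun \cite{GTZ}
point out, it does not subsume results such as that of \cite{FPS}. It
yields growth in a norm in which the equation is well posed, whereas
here both the spectrum and the growth refer to $L^p$, and $p$ may be
less than $n$. The proof in \cite{FPS} bridges this gap with
fractional powers of the linearized operator and, on $\R^n$, with
approximate eigenfunctions and a recursion through the spaces
$L^p,L^{2p},L^{4p},\dots$.

In this paper we prove the theorem of \cite{FPS} without these tools
and without separating finite from infinite domains. The analytic
input is the classical short time estimate for the Stokes semigroup,
which does not involve the steady flow.

The proof rests on two observations. First, over one short time step
the linearized evolution is the Stokes evolution, which maps $L^p$
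into $L^p\cap L^q$, plus an operator of norm at most $1/2$ on each of
these two spaces. This splitting carries exponential growth from
either space to the other. Second, eigenfunctions can be replaced by
data that are almost maximally amplified at a suitable record time. We
then conclude by an induction like the one in Henry's theorem, which
we write out in full. The splitting gives an inequality of the kind
introduced by Doeblin and Fortet \cite{DF} and by Lasota and Yorke
\cite{LY}, and passing to record values of a sequence is an old
device, familiar from P\'olya peaks in function theory.

\section{Notation and Formulation}

Let $n\ge2$, and let $\Omega$ be $\T^n$, $\R^n$, or a bounded domain in
$\R^n$ with smooth boundary. For $1<r<\infty$ we write $L^r$ for the
real Lebesgue space of divergence free fields, that is, the range of
the Leray projector $\PP$. The Lebesgue and Sobolev norms of any
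vector or tensor field are written $\|\cdot\|_r$ and
$\|\cdot\|_{s,r}$.

Let $U_0$ be a smooth steady solution of the forced Navier-Stokes
equations with Reynolds number $R$. As in \cite{FPS}, the
linearization is to be a lower order perturbation of the Stokes
operator, so we assume that $U_0$ and $\nabla U_0$ are bounded. A
perturbation $v$ of $U_0$, vanishing on the boundary if there is one,
satisfies
\begin{equation}\label{pert}
\frac{\partial v}{\partial t}=Av-\PP\nabla\cdot(v\otimes v),
\qquad v(0)=v_0,
\end{equation}
where
$$
Av=A_0v-\PP\nabla\cdot(U_0\otimes v+v\otimes U_0),
\qquad A_0=R^{-1}\PP\Delta .
$$
The Stokes operator $A_0$ generates an analytic semigroup on each
$L^r$, and these semigroups agree on common data. Since $A-A_0$ is of
first order, $A$ generates a strongly continuous semigroup $e^{tA}$ on
$L^r$, with $D(A)=D(A_0)$ \cite[Section 3.2]{Pazy}. Spectra always
refer to the complexified operators.

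Put
\begin{align*}
B(v,w)(t)&=-\int_0^t e^{(t-t')A_0}\,\PP\nabla\cdot(v\otimes w)(t')\,dt',\\
\Lambda v&=B(U_0,v)+B(v,U_0).
\end{align*}
For $q>n$, a mild solution of \eqref{pert} in the sense of Kato and
Fujita \cite{KF} is a continuous $L^q$-valued function $v$ with
\begin{equation}\label{mild}
v=e^{tA_0}v_0+\Lambda v+B(v,v).
\end{equation}
By the semigroup law, mild solutions can be restarted at any time and
joined end to end. The following notion of stability is that of
\cite{FPS}.

\begin{definition}\label{def}
The flow $U_0$ is $(L^q,L^p)$ nonlinearly stable if for each $\rho>0$
there is $\delta>0$ with the following property. Every $v_0\in L^q$
with $\|v_0\|_p<\delta$ has a mild solution $v\in C([0,\infty);L^q)$,
and $\|v(t)\|_p<\rho$ for almost every $t$. Otherwise $U_0$ is
$(L^q,L^p)$ nonlinearly unstable.
\end{definition}

The result to be proved is the following.

\begin{theorem}\label{main}
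Let $1<p<\infty$ and $\max\{p,n\}<q<\infty$. If the spectrum of $A$ in
$L^p$ contains a point $\mu$ with $\operatorname{Re}\mu>0$, then $U_0$
is $(L^q,L^p)$ nonlinearly unstable.

More precisely, there is $c>0$ and there are data $v_0$, arbitrarily
small in $L^p\cap L^q$, whose mild solutions exist and are continuous
in $L^p\cap L^q$ up to a time $t_*$ at which $\|v(t_*)\|_p\ge c$.
\end{theorem}

Section \ref{step} describes the evolution over one time step, and
Section \ref{boot} iterates it. We shall need the standard estimates
for the Stokes semigroup (see, for example, Kato \cite{Kato}), whose
derivation we recall.

\begin{proposition}\label{stokes}
Let $1<r\le s<\infty$ and $\kappa=\frac n2(\frac1r-\frac1s)$. For
$0<t\le1$,
\begin{align}
\|e^{tA_0}g\|_s&\lesssim t^{-\kappa}\|g\|_r,\label{S1}\\
\|e^{tA_0}\PP\nabla\cdot F\|_s&\lesssim t^{-\frac12-\kappa}\|F\|_r.\label{S2}
\end{align}
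\end{proposition}

\begin{proof}
On $\T^n$ and $\R^n$, apply Young's inequality to the heat kernel and
use the boundedness of $\PP$. On a bounded domain, $A_0$ generates an
analytic semigroup on $L^r$, and its domain consists of the $W^{2,r}$
fields in $L^r$ that vanish on the boundary (Giga \cite{Giga}). Thus
$\|e^{tA_0}g\|_{2,r}\lesssim t^{-1}\|g\|_r$. The Gagliardo-Nirenberg
inequality and the semigroup law give \eqref{S1} and
$\|\nabla e^{tA_0}g\|_s\lesssim t^{-1/2-\kappa}\|g\|_r$. The dual of
the last bound is \eqref{S2}, and it defines the left side of
\eqref{S2} for nonsmooth $F$.
\end{proof}

\section{One time step}\label{step}

From now on $p$ and $q$ are as in Theorem \ref{main}, and
$$
X=L^p\cap L^q,\qquad \|g\|_X=\max\{\|g\|_p,\|g\|_q\}.
$$
Given $0<\tau\le1$, we denote the norm of $C([0,\tau];Y)$ by
$\tn{\cdot}_Y$.

\begin{lemma}\label{L:est}
Let $\theta=\frac12-\frac n{2q}>0$. With $C$ independent of $\tau$,
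\begin{align}
\tn{\Lambda v}_Y&\le C\tau^{1/2}\tn{v}_Y
 &&\text{for } Y=L^p,\ L^q,\ X,\label{lin}\\
\tn{B(v,w)}_Y&\le C\tau^{\theta}\tn{v}_Y\tn{w}_Y
 &&\text{for } Y=L^q,\ X.\label{bil}
\end{align}
\end{lemma}

\begin{proof}
Since $U_0$ is bounded, \eqref{lin} follows from \eqref{S2} with
$r=s$. For \eqref{bil}, let $s\in\{p,q\}$ and $r=\min\{s,q/2\}$. Then
$1<r\le s$ and $\frac1r-\frac1s\le\frac1q$, so \eqref{S2} gives
$$
\|e^{tA_0}\PP\nabla\cdot(v\otimes w)\|_s
\lesssim t^{\theta-1}\|v\|_{2r}\|w\|_{2r}.
$$
Here $p\le2r\le q$, so that $\|\cdot\|_{2r}\le\|\cdot\|_X$, and $2r=q$
when $s=q$. Now integrate in time. Continuity in $t$ follows by
dominated convergence.
\end{proof}

In particular, mild solutions are unique. Indeed, two of them with the
same datum satisfy
$$
\tn{v-w}_{L^q}\le C\bigl(\tau^{1/2}
+\tau^\theta\tn{v}_{L^q}+\tau^\theta\tn{w}_{L^q}\bigr)\tn{v-w}_{L^q}.
$$
So they agree for a short time, and by restarting they agree as long
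as both exist.

\begin{lemma}\label{L:step}
There are $\tau\in(0,1]$, $K\ge1$ and $C_0,\rho_0>0$ such that
$T=e^{\tau A}$ and $S=e^{\tau A_0}$ have the following properties.
\begin{itemize}
\item[(i)] $T=S+E$, where
$$
\|S\|_{L^p\to X}\le K,\qquad
\|E\|_{L^p\to L^p}\le\tfrac12,\qquad \|E\|_{X\to X}\le\tfrac12.
$$
\item[(ii)] If $\|v_0\|_X\le\rho_0$, there is a mild solution
$v\in C([0,\tau];X)$, and $\Phi(v_0):=v(\tau)$ satisfies
$$
\|\Phi(v_0)-Tv_0\|_X\le C_0\|v_0\|_X^2.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be $L^p$ or $X$, and let $M_0\ge1$ bound the norm of
$e^{tA_0}$ on both spaces for $t\le1$. By \eqref{lin} we can fix
$\tau$ so that $\Lambda$ has norm at most $1/(4M_0)$ on
$C([0,\tau];Y)$ in both cases.

The linearized solution $u(t)=e^{tA}v_0$ satisfies
$u=e^{tA_0}v_0+\Lambda u$. This is the variation of constants formula
for $v_0\in D(A)$, and it extends to $L^p$ by density. For $v_0\in Y$
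the Neumann series for $(I-\Lambda)^{-1}$ therefore gives
$u\in C([0,\tau];Y)$ and $\tn{u}_Y\le2M_0\|v_0\|_Y$. Hence
$Ev_0=(\Lambda u)(\tau)$ has norm at most $\frac12\|v_0\|_Y$. The
bound on $S$ is \eqref{S1}, and (i) is proved.

Equation \eqref{mild} is equivalent to
\begin{equation}\label{fix}
v=u+(I-\Lambda)^{-1}B(v,v),
\end{equation}
which is Duhamel's formula relative to $e^{tA}$, the form used in
\cite{FPS}. By \eqref{bil}, the bilinear map $(I-\Lambda)^{-1}B$ is
bounded on $C([0,\tau];X)$, say by $\beta>0$. Take
$\rho_0=1/(16\beta M_0)$, so that $4\beta\tn{u}_X\le\frac12$. Then the
right side of \eqref{fix} is a contraction of the ball
$\tn{v}_X\le2\tn{u}_X$ into itself. Its fixed point satisfies
$\tn{v-u}_X\le4\beta\tn{u}_X^2\le16\beta M_0^2\|v_0\|_X^2$, which
gives (ii).
\end{proof}

\section{Bootstrap argument}\label{boot}

We measure the growth of the linearized evolution by
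$$
m_k=\|T^kS\|_{L^p\to X},\qquad \gamma=\limsup_{k\to\infty}m_k^{1/k}.
$$
Since $T$ is bounded on $X$, the number $\gamma$ is finite.

\begin{lemma}\label{L:rate}
We have $\gamma>1$. For each $a>\gamma$ there is $M>0$ such that
$\|T^k\|_{X\to X}\le Ma^k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $a>\max\{\gamma,1\}$, so that $m_k\le Ca^k$ for some $C$. Since
$T-E=S$, we have the telescoping identity
$$
T^k=E^k+\sum_{j=0}^{k-1}T^{k-1-j}S\,E^j .
$$
For both $Y=L^p$ and $Y=X$, Lemma \ref{L:step}(i) now gives
$$
\|T^k\|_{Y\to Y}\le2^{-k}+\sum_{j=0}^{k-1}2^{-j}m_{k-1-j}\le(1+2C)a^k.
$$
Thus the spectral radius of $T$ on $L^p$ is at most
$\max\{\gamma,1\}$. On the other hand, $e^{\tau\mu}$ belongs to the
spectrum of $T$ by the inclusion
$e^{t\sigma(A)}\subset\sigma(e^{tA})$, which holds for every strongly
continuous semigroup \cite[Section 2.2]{Pazy}. As $|e^{\tau\mu}|>1$,
we get $\gamma>1$. The case $Y=X$ is then the second assertion.
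\end{proof}

Fix $a$ and $b$ with
$$
1<b<\gamma<a<b^2,
$$
and let $M$ be as in Lemma \ref{L:rate}. The next lemma takes the
place of an unstable eigenfunction.

\begin{lemma}\label{L:data}
Let $\eta>0$. For infinitely many $N\ge1$ there is $g\in L^p$ such that
the linear orbit $y_k=T^kSg$ satisfies
\begin{equation}\label{orbit}
\|y_k\|_X\le\eta\,b^{k-N}\quad(0\le k\le N),
\qquad \|y_{N-1}\|_p\ge\frac{\eta}{4K}.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $b^{-k}m_k$ is unbounded because $b<\gamma$. So it sets
infinitely many records, that is, for infinitely many $N$ we have
$m_N>0$ and
$$
m_k\le b^{k-N}m_N\qquad(0\le k\le N).
$$
By the definition of $m_N$ there is $g$ with $\|g\|_p=\eta/m_N$ and
$\|y_N\|_X\ge\frac34\eta$. Then
$\|y_k\|_X\le\eta\,m_k/m_N\le\eta\,b^{k-N}$. Finally
$y_N=Sy_{N-1}+Ey_{N-1}$, so
$$
\tfrac34\eta\le K\|y_{N-1}\|_p+\tfrac12\|y_{N-1}\|_X
\le K\|y_{N-1}\|_p+\tfrac12\eta. \qedhere
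$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set
$$
C_1=\frac{4C_0M}{b^2-a},\qquad
\eta=\min\Bigl\{\frac{\rho_0}2,\ \frac1{8KC_1}\Bigr\},\qquad
c=\frac{\eta}{8K}.
$$
Take $N$ and $y_k$ from Lemma \ref{L:data}, and consider the nonlinear
orbit $x_0=y_0$, $x_{k+1}=\Phi(x_k)$. We claim that for $0\le k\le N$
the point $x_k$ is defined and
\begin{equation}\label{ind}
\|x_k-y_k\|_X\le C_1\eta^2b^{2(k-N)}.
\end{equation}
This is clear for $k=0$. Suppose it holds for all $j<k$. Since
$C_1\eta\le1$, \eqref{orbit} gives
$\|x_j\|_X\le2\eta\,b^{j-N}\le\rho_0$ for these $j$. So $x_k$ is
defined, and
$$
x_k-y_k=\sum_{j=0}^{k-1}T^{k-1-j}\bigl(\Phi(x_j)-Tx_j\bigr).
$$
By Lemmas \ref{L:step}(ii) and \ref{L:rate},
$$
\|x_k-y_k\|_X\le4C_0M\eta^2b^{-2N}\sum_{j=0}^{k-1}a^{k-1-j}b^{2j}
\le C_1\eta^2b^{2(k-N)},
$$
which proves the claim.

Joining the $N$ steps, we obtain a mild solution $v\in C([0,N\tau];X)$
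with $v(k\tau)=x_k$. By \eqref{orbit} and \eqref{ind}, with
$t_*=(N-1)\tau$,
$$
\|v_0\|_X\le\eta\,b^{-N},\qquad
\|v(t_*)\|_p\ge\frac{\eta}{4K}-C_1\eta^2\ge c .
$$
Since $N$ is arbitrarily large and $c$ does not depend on it, this is
the second assertion of the theorem.

By continuity, $\|v(t)\|_p>c/2$ on a set of times of positive measure.
By uniqueness, any mild solution in $C([0,\infty);L^q)$ with datum
$v_0$ equals $v$ on $[0,N\tau]$. Hence no $\delta$ satisfies Definition
\ref{def} for $\rho=c/2$.
\end{proof}

\begin{remark}
The data are $v_0=e^{\tau A_0}g$, with $\tau$ fixed and
$\|g\|_p=\eta/m_N\to0$. The operator $e^{\tau A_0}$ is bounded from
$L^p$ to every $W^{s,p}$, so the data are smooth and tend to zero in
all of these spaces. This recovers the refinements noted at the ends
of Sections 3 and 4 of \cite{FPS}. The escape time is logarithmic,
since $t_*\le\tau\log_b(\eta/\|v_0\|_X)$.
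\end{remark}

\begin{remark}
The domain entered only through the facts about $\PP$ and $A_0$
recalled in Section 2. On a half space and on a smooth exterior
domain, $\PP$ is again bounded and $A_0$ generates an analytic
semigroup on every $L^r$, with domain as in the proof of Proposition
\ref{stokes} (Farwig and Sohr \cite{FS}). That proof involves only
$t\le1$ and applies unchanged. Theorem \ref{main} therefore holds on
these domains as well.
\end{remark}

\end{document}
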